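\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Lip{\operatorname{Lip}}
\def\Pot{\operatorname{Pot}}
\def\flow{\operatorname{Flow}}
\def\tes{\operatorname{Tes}}
\def\supp{\operatorname{supp}}
\def\1{{\boldsymbol{1}}}
\def\ba{{\boldsymbol{a}}}
\def\bc{{\boldsymbol{c}}}
\def\be{{\boldsymbol{e}}}
\def\beff{{\boldsymbol{f}}}
\def\bh{{\boldsymbol{h}}}
\def\bx{{\boldsymbol{x}}}
\def\bz{{\boldsymbol{z}}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\Kd{K_n^{\leftrightarrow}}
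\def\eps{\varepsilon}

\title{Type cones of Lipschitz polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a metric on $n$ points, the Lipschitz polytope consists of the $1$-Lipschitz functions modulo constants. Vershik asked for the asymptotics of the number of combinatorial types of these polytopes, and Gordon and Petrov placed its logarithm between constant multiples of $n^2$ and $n^3\log n$. We show that the number is $3^{(1/2+o(1))n^3}$. We first obtain the upper bound from a small lattice polytope that records the supports of all cheapest flows. We then give a construction that matches it. Lastly, we use the same construction to find the logarithmic asymptotics of the number of regular triangulations of a product of two simplices and of the second hypersimplex.
\end{abstract}

\maketitle

\section{Introduction}

For a metric $\rho$ on $[n]=\{1,\dots,n\}$, the \emph{Lipschitz polytope} is
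\[
\Lip(\rho)=\{\bx\in\R^n/\R\1 \ | \ x_u-x_v\le\rho(u,v)\text{ for all }u\neq v\}.
\]
Its polar is the unit ball of the Kantorovich--Rubinstein norm of optimal transport. Vershik \cite{Vershik} proposed to classify finite metric spaces by the combinatorial type of this ball. He asked how the number of types grows with $n$, and in particular the number of generic types. Gordon and Petrov \cite{GP} proved that all generic metrics give the same $f$-vector, and that the logarithm of the number of classes is $\Omega(n^2)$ and $O(n^3\log n)$. Delucchi, K\"uhne and M\"uhlherr \cite{DKM} described the classes by means of a hyperplane arrangement and carried out enumerations for $n\le6$. To our knowledge, even the order of magnitude of the logarithm has remained open.

Several other classifications lead to the same kind of question. If $\rho$ need not be symmetric, one obtains the \emph{alcoved polytopes} \cite{LP}, or polytropes \cite{JK}, which Tran \cite{Tran} enumerated in low dimensions. Generic tropical point configurations are classified by the regular triangulations of a product of simplices $\Delta_{m-1}\times\Delta_{n-1}$ \cite{DS}. For $m\le n$, Santos \cite{Santos} bounded the logarithm of their number by $O(m^2n\log n)$, which is the correct order when $m$ is fixed. The tight spans of generic metrics are classified by the regular triangulations of the second hypersimplex, which Sturmfels and Yu \cite{SY} listed for six points.

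We approach these questions through deformations. A polytope $Q$ is a \emph{deformation} of $P$ if the normal fan of $P$ refines that of $Q$, and the polytopes with a given normal fan form a \emph{type cone} \cite{McMullen}. Lee and Liu \cite{LL} computed the deformation cone of the Tesler polytopes, which are the flow polytopes on the complete acyclic graph whose net flow is non-negative except at the last vertex. Along the way they gave a new proof of the fact \cite{BV} that all Tesler polytopes are deformations of the single polytope $\tes_n(\1)$. Their proof matches the vertices for different net flows by their supports, and writes each edge vector as a multiple of the difference of two paths. Thus the size of the net flow affects only the lengths of the edges.

We consider net flows of arbitrary signs. By linear programming duality, the type of $\Lip(\rho)$ is the list of supports of the cheapest flows, taken over all net flows. Comparing the two sides of a cycle shows that the net flows with entries in $\{-1,0,1\}$ already determine this list. There are at most $3^n$ of them, and this is the source of the constant in our main result.

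(Types and generic weights are defined in Section \ref{subsec:types}. All logarithms are natural.)

\begin{thm}\label{thm:lip}
Let $N_{\rm Lip}(n)$ and $N_{\rm alc}(n)$ be the numbers of combinatorial types of Lipschitz polytopes and of alcoved polytopes in $\R^n/\R\1$, respectively. Then
\[
\log N_{\rm Lip}(n)=\frac{\log 3}{2}\,n^3+O\bigl(n^{5/2}\sqrt{\log n}\bigr),\qquad
\log N_{\rm alc}(n)=(\log 3)\,n^3+O\bigl(n^{5/2}\sqrt{\log n}\bigr).
\]
Both estimates remain true if we count type cones or the labeled types of Definition \ref{def:type}, and also if we allow only generic weights.
\end{thm}

The polytope $\tes_n(\1)$ has $n!$ vertices \cite{MMR}, and Lee and Liu \cite[Theorem 1.2]{LL} determined which flow polytopes are its deformations. The next theorem says how large a polytope must be in order to serve for all flow polytopes.

\begin{thm}\label{thm:flow}
Let $N_{\rm flow}(n)$ be the least number of vertices of a polytope that has every non-empty flow polytope on the complete acyclic graph $\vec K_n$ as a deformation. Then
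\[
\log N_{\rm flow}(n)=\frac{\log 3}{2}\,n^3+O\bigl(n^{5/2}\sqrt{\log n}\bigr).
\]
\end{thm}

In the last part of the paper, we settle the two remaining counts mentioned above.

\begin{thm}\label{thm:prod}
Let $N_{\rm prod}(m,n)$ be the number of regular triangulations of $\Delta_{m-1}\times\Delta_{n-1}$. As $n\to\infty$, uniformly in $2\le m\le n$,
\[
\log N_{\rm prod}(m,n)=(1+o(1))\,(m-1)(n-1)\log\binom{m+n-2}{m-1}.
\]
In particular, $N_{\rm prod}(n,n)=4^{(1+o(1))n^3}$. If $m\to\infty$, the same estimate holds for the number of all regular subdivisions.
\end{thm}

\begin{thm}\label{thm:hyp}
The number of regular triangulations of the second hypersimplex $\Delta(2,n)$, and the number of all its regular subdivisions, both have logarithm
\[
\frac{\log 2}{2}\,n^3+O\bigl(n^{5/2}\sqrt{\log n}\bigr).
\]
\end{thm}

Some of our tools are variants of known ones. The Minkowski sum in Section \ref{sec:upper} is modeled on the state polytopes of Sturmfels and Thomas \cite{ST}, and for complete bipartite graphs it reflects the fact that a triangulation is determined by its matchings \cite{OY}. Faces were counted by encoding them as lattice points in \cite{GYY}. The upper bounds in Theorems \ref{thm:prod} and \ref{thm:hyp} follow at once from the theory of secondary polytopes \cite{GKZ}. Our lower bounds fix a small part of the data and place the rest independently, as Alon \cite{Alon} did for order types. The main new ingredient is the construction in Section \ref{sec:lower}, which gives almost every coordinate of a metric $3^{n-o(n)}$ thresholds that do not depend on the other variable coordinates.

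\section*{Organization of the paper}
Section \ref{sec:prelim} collects definitions and known results on deformations, flows and regular subdivisions. In Section \ref{sec:upper}, we construct a polytope of which all flow polytopes are deformations, and deduce upper bounds. In Section \ref{sec:lower}, we give the matching construction and prove Theorems \ref{thm:lip} and \ref{thm:flow}. Theorems \ref{thm:prod} and \ref{thm:hyp} are proved in Section \ref{sec:regular}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes and deformations}
For a polytope $P\subset\R^N$ and $\bh\in\R^N$, let $P^{\bh}$ be the face of $P$ on which $\langle\bh,\cdot\rangle$ is minimal. Then $Q\subset\R^N$ is a deformation of $P$ exactly when the face $P^{\bh}$ determines the face $Q^{\bh}$. Every summand of a Minkowski sum is a deformation of that sum. We refer to \cite{Ziegler} for background.

\begin{lem}\label{lem:count}
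A lattice polytope $P\subseteq[0,B]^N$ of dimension at most $d$ has at most $(B+1)^d$ vertices and at most $((d+1)B+1)^d$ non-empty faces.
\end{lem}

\begin{proof}
The projection onto some set of $\dim P$ coordinates is injective on the affine span of $P$. Hence $P$ contains at most $(B+1)^d$ lattice points, and $(d+1)P$ contains at most $((d+1)B+1)^d$. Given a non-empty face $F$, choose $\dim F+1$ affinely independent vertices of $F$, and repeat one of them until there are $d+1$. Their average lies in the relative interior of $F$. So their sum is a lattice point of $(d+1)P$ that determines $F$.
\end{proof}

\subsection{Potentials, flows and types}\label{subsec:types}
Let $G$ be a directed graph on $[n]$ whose arc set $E$ consists of ordered pairs of distinct vertices. We write $\Kd$ for the graph with all such arcs, and $\vec K_n$ for the graph with the arcs $(u,v)$, $u<v$. For a \emph{weight} $\bh\in\R^E$, let
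\[
\Pot_G(\bh)=\{\bx\in\R^n/\R\1 \ | \ x_u-x_v\le h_{uv}\text{ for all }(u,v)\in E\}.
\]
The alcoved polytopes are the non-empty polytopes $\Pot_{\Kd}(\bh)$. The Lipschitz polytopes are those for which $\bh$ is a metric. A weight on $\Kd$ is \emph{symmetric} if $h_{uv}=h_{vu}$ for all $u\neq v$. We regard symmetric weights as vectors with $\binom n2$ coordinates.

\begin{defn}\label{def:type}
The \emph{(labeled) type} $\cT_G(\bh)$ is the collection of all $S\subseteq E$ for which some $\bx\in\Pot_G(\bh)$ satisfies $x_u-x_v=h_{uv}$ for every $(u,v)\in S$. A weight is \emph{generic} if its coordinates are linearly independent over $\Q$.
\end{defn}

Suppose $\Pot_G(\bh)$ is a non-empty polytope. Its maximal normal cones are generated by the vectors $\be_u-\be_v$, where $(u,v)$ runs over a maximal member of $\cT_G(\bh)$. So the type determines the normal fan, and hence the combinatorial type. If $\bh$ is generic, no member of $\cT_G(\bh)$ contains a cycle of the underlying multigraph, because a cycle would give an integer relation among the coordinates. In that case the polytope is simple.

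The \emph{net flow} of $\beff\in\R^E$ is $\sum_{(u,v)\in E}f_{uv}(\be_u-\be_v)$. Let $\flow_G(\ba)$ be the set of all $\beff\in\R_{\ge0}^E$ with net flow $\ba$. When $G$ is acyclic, this is the \emph{flow polytope}. We identify a set of arcs with its indicator vector, so that it has a net flow. The following is complementary slackness for minimum cost flows; see \cite{Schrijver}.

\begin{lem}\label{lem:support}
A flow $\beff\in\flow_G(\ba)$ minimizes $\langle\bh,\cdot\rangle$ on $\flow_G(\ba)$ if and only if $\supp(\beff)\in\cT_G(\bh)$.
\end{lem}

\begin{ex}
Let $G=\vec K_3$. If $h_{13}<h_{12}+h_{23}$, the maximal members of $\cT_G(\bh)$ are $\{12,13\}$ and $\{13,23\}$, so a cheapest flow never uses both $12$ and $23$. If $h_{13}>h_{12}+h_{23}$, the only maximal member is $\{12,23\}$. In the case of equality, every set of arcs belongs to $\cT_G(\bh)$. Thus there are three types, and two of them come from generic weights.
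\end{ex}

\subsection{Prior work on regular subdivisions}\label{subsec:regular}
For an undirected graph $H$, consider the points $\be_u+\be_v$, where $uv$ is an edge of $H$. For $H=K_{m,n}$, they are the vertices of $\Delta_{m-1}\times\Delta_{n-1}$, which has dimension $m+n-2$ and normalized volume $\binom{m+n-2}{m-1}$. For $H=K_n$, they are the vertices of the second hypersimplex $\Delta(2,n)$, which has normalized volume $2^{n-1}-n$ \cite{DST}.

Given weights $\bc$ on the edges, let $\cS_H(\bc)$ be the collection of edge sets $S$ for which there is a vector $\bz$ satisfying
\[
z_u+z_v\le c_{uv}\text{ for all edges }uv,\qquad z_u+z_v=c_{uv}\text{ for all }uv\in S.
\]
We call $\cS_H(\bc)$ the type of $\bc$. Its maximal members are the maximal cells of the \emph{regular subdivision} with heights $\bc$, so types are in bijection with regular subdivisions. If $\bc$ is generic, the subdivision is a triangulation.

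\begin{thm}[{\cite[Chapter 7]{GKZ}}]\label{thm:gkz}
Suppose the convex hull of $N$ lattice points has dimension $d$ and normalized volume $V$. Then there is a lattice polytope of dimension $N-d-1$ in $[0,V]^N$ whose vertices are in bijection with the regular triangulations of the points, and whose non-empty faces are in bijection with their regular subdivisions.
\end{thm}

\section{All flow polytopes are deformations of one polytope}\label{sec:upper}

Call a net flow \emph{small} if its entries lie in $\{-1,0,1\}$. Let $F_G(\ba)$ be the convex hull of the arc sets with net flow $\ba$, and define
\[
U_G=\sum_{\ba}F_G(\ba),
\]
where the Minkowski sum runs over the small $\ba$ with $F_G(\ba)\neq\emptyset$. This is a lattice polytope in $[0,3^n]^E$. Our goal in this section is to show that it does for arbitrary net flows what $\tes_n(\1)$ does for non-negative ones.

\begin{thm}\label{thm:universal}
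The face $U_G^{\bh}$ determines the type $\cT_G(\bh)$. If $G$ is acyclic, then every non-empty flow polytope on $G$ is a deformation of $U_G$.
\end{thm}

The proof rests on the next proposition. The two sides of a cycle in its proof resemble the two paths in \cite[Proposition 3.3]{LL}.

\begin{prop}\label{prop:small}
A set $S\subseteq E$ belongs to $\cT_G(\bh)$ if and only if every subset $S'\subseteq S$ with a small net flow $\ba$ lies in $F_G(\ba)^{\bh}$.
\end{prop}

\begin{proof}
If $S\in\cT_G(\bh)$, then each $S'\subseteq S$ is in $\cT_G(\bh)$. By Lemma \ref{lem:support}, $S'$ is a cheapest flow for its net flow $\ba$, and so it lies in $F_G(\ba)^{\bh}$.

Suppose $S\notin\cT_G(\bh)$. Then the system
\[
x_u-x_v\le h_{uv}\quad((u,v)\in E),\qquad x_v-x_u\le-h_{uv}\quad((u,v)\in S)
\]
has no solution. A system of difference inequalities without a solution contains a simple directed cycle of negative total weight \cite{Schrijver}. Let $C^+\subseteq E$ and $C^-\subseteq S$ be the arcs that this cycle uses forwards and backwards, respectively. The sets $C^+$ and $C^-$ have the same net flow $\ba$, and $\langle\bh,C^+\rangle<\langle\bh,C^-\rangle$. Each vertex is the tail of at most one arc of $C^+$ and the head of at most one, so $\ba$ is small. Hence $S'=C^-$ violates the condition.
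\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
The face $U_G^{\bh}$ determines the face $F_G(\ba)^{\bh}$ of each summand. These faces determine $\cT_G(\bh)$ by Proposition \ref{prop:small}. If $G$ is acyclic, then by Lemma \ref{lem:support} the type determines $\flow_G(\ba)^{\bh}$ for every $\ba$ with $\flow_G(\ba)\ne\emptyset$.
\end{proof}

\begin{cor}\label{cor:upper}
Consider either all weights on a graph $G$ on $[n]$, or all symmetric weights on $\Kd$. Let $N$ be their number of coordinates. Then the number of types is at most
\[
\exp\bigl(Nn\log3+O(n^2\log n)\bigr).
\]
Moreover, the type is constant in a neighborhood of each generic weight.
\end{cor}

\begin{proof}
In the first case, let $U=U_G$. In the second case, let $U$ be the image of $U_G$ under the map that adds the coordinates $(u,v)$ and $(v,u)$; then $U_G^{\bh}$ is the preimage of $U^{\bh}$ in $U_G$. In both cases, $U$ is a lattice polytope in $[0,2\cdot3^n]^N$ and $U^{\bh}$ determines the type. The bound follows from Lemma \ref{lem:count}. If $\bh$ is generic, it takes different values at different lattice points. So $U^{\bh}$ is a vertex, and nearby weights select the same vertex.
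\end{proof}

\section{The number of types of Lipschitz polytopes}\label{sec:lower}

In this section, we show that Corollary \ref{cor:upper} is sharp, and then prove Theorems \ref{thm:lip} and \ref{thm:flow}.

\begin{thm}\label{thm:lower}
Consider one of the following spaces, and let $N$ be its number of coordinates:
\begin{enumerate}[label={\rm(\roman*)}]
\item all weights on $\vec K_n$;
\item all symmetric weights on $\Kd$;
\item all weights on $\Kd$.
\end{enumerate}
Then there is $M>0$ such that the generic weights with coordinates in $(M,2M)$ have at least
\[
\exp\bigl(Nn\log3-O(n^{5/2}\sqrt{\log n})\bigr)
\]
different types.
\end{thm}

All our lower bounds use the following observation, which applies both to $\cT_G$ and to $\cS_H$.

\begin{lem}\label{lem:threshold}
Consider a family of weights in which the coordinates outside a set $D$ are fixed and linearly independent over $\Q$, and each coordinate $e\in D$ ranges independently over an open interval $I_e$. Suppose that for each $e\in D$ there are at least $R$ distinct numbers $\theta\in I_e$ with the following property: there is a set $S$ such that, throughout the family, $S$ belongs to the type if and only if the coordinate $e$ is at least $\theta$. Then the generic weights in the family have at least $R^{|D|}$ different types.
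\end{lem}

\begin{proof}
The numbers $\theta$ cut $\prod_e I_e$ into at least $R^{|D|}$ open boxes. Weights in different boxes have different types, and each box contains a generic weight.
\end{proof}

\subsection{Schemes and zigzags}
We will take $S$ to be a long path joining the endpoints of $e$, and $\theta$ to be the alternating sum of its weights. The path will visit most of the graph, and yet use no variable coordinate. To arrange this, we divide the vertices into blocks.

\begin{defn}\label{def:scheme}
A \emph{scheme} on $[\nu]$ with $K\ge3$ blocks consists of the following data.
\begin{enumerate}
\item A division of $[\nu]$, in increasing order, into \emph{terminals} $t_1,\dots,t_K$, intervals $V_1,\dots,V_K$ called \emph{blocks}, and terminals $s_1,\dots,s_K$.
\item Two distinct \emph{ports} $\alpha_g,\beta_g$ in each block $V_g$. The other vertices of the block are called \emph{inner}.
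\item For each $g$, a non-empty set $\cZ_g$ of \emph{patterns}. A pattern is a pair $(A,B)$ of disjoint subsets of $V_g$ with $|A|=|B|$, $\max A=\alpha_g$ and $\min B=\beta_g$.
\end{enumerate}
A pair of inner vertices in different blocks is called \emph{free}.
\end{defn}

Fix a scheme, and let $W=\nu^3$ and $L=10W$. Choose numbers $\eps_{uv}\in(0,1/4)$ for $u\ne v$ which, together with $1$, are linearly independent over $\Q$. Put $\mu_{uv}=(u-v)^2+\eps_{uv}$. We assign weights $c_{uv}$ to the pairs $u\neq v$ as follows.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{itm:a} If $u$ and $v$ lie in the same block, or if neither is inner, then $c_{uv}=\mu_{uv}$.
\item\label{itm:b} If one of them is an inner vertex of $V_g$ and the other is $s_g$ or $t_g$, then $c_{uv}=L+\eps_{uv}$.
\item\label{itm:c} If the pair is free, then $c_{uv}$ is a variable in the interval $(2L-2W,2L+2W)$.
\item\label{itm:d} In all other cases, $c_{uv}=2L+\eps_{uv}$.
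\end{enumerate}
In the \emph{symmetric version} of the construction, the numbers $\eps_{uv}$ and $c_{uv}$ are indexed by unordered pairs. Everything in this subsection holds for both versions.

\begin{defn}\label{def:zigzag}
Let $(i,j)$ be a free pair with $i\in V_g$ and $j\in V_{g'}$. Choose a pattern in each of the other $K-2$ blocks. Let $a_1<\dots<a_k$ be the elements of their first sets and $b_1<\dots<b_k$ the elements of their second sets. Put $a_0=t_{g'}$ and $b_{k+1}=s_g$. The path
\[
j\leftarrow a_0\to b_1\leftarrow a_1\to b_2\leftarrow\cdots\to b_k\leftarrow a_k\to b_{k+1}\leftarrow i
\]
is called a \emph{zigzag} for $(i,j)$. Its \emph{sources} are $a_0,\dots,a_k,i$, and its \emph{sinks} are $j,b_1,\dots,b_{k+1}$. Its \emph{trunk} is the part from $a_0$ to $b_{k+1}$.
\end{defn}

Every arc of the trunk is of kind \ref{itm:a}. Indeed, $a_l$ and $b_l$ lie in the same block for $1\le l\le k$, because the two sets of each pattern have the same size. If $a_{l-1}$ and $b_l$ do not lie in the same block, then each of them is a port or a terminal. The two arcs outside the trunk are of kind \ref{itm:b}.

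For a zigzag $S$, let $\bz$ be the unique function on its vertices with $z_{a_0}=0$ and $z_u+z_v=c_{uv}$ for all $(u,v)\in S$. Define
\[
\theta(S)=z_i+z_j.
\]
This is the alternating sum of the weights along $S$. Neither $\bz$ nor $\theta(S)$ depends on the variables.

\begin{prop}\label{prop:zigzag}
Let $S$ be a zigzag for $(i,j)$. The following statements hold for all values of the variables.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{itm:theta} We have $|z_u|\le2L$ for all vertices $u$ of $S$, and $|\theta(S)-2L|<2W$. Different zigzags for $(i,j)$ give different values of $\theta$.
\item\label{itm:cross} If $u$ is a source, $v$ is a sink and $(u,v)\neq(i,j)$, then $z_u+z_v\le c_{uv}$.
\item\label{itm:same} Let $u,v$ be two sources or two sinks. If the pair is not of kind \ref{itm:a}, then $z_u+z_v\le c_{uv}$. If it is of kind \ref{itm:a}, then both vertices lie on the trunk and $z_u+z_v\le L$.
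\end{enumerate}
\end{prop}

Before proving the proposition, we need one lemma. It is the dual form of the northwest corner rule for Monge matrices \cite{Hoffman}.

\begin{lem}\label{lem:monge}
Let $a_0<\dots<a_k$ and $b_1<\dots<b_{k+1}$ be distinct elements of $[\nu]$, and let $\bz$ be a function on them. Put $\sigma(p,q)=\mu_{a_pb_q}-z_{a_p}-z_{b_q}$. If $\sigma(p,q)=0$ whenever $q\in\{p,p+1\}$, then $\sigma(p,q)\ge0$ for all $p$ and $q$.
\end{lem}

\begin{ex}
Ignore the numbers $\eps_{uv}$, and take $(a_0,a_1,a_2)=(1,2,4)$ and $(b_1,b_2,b_3)=(3,5,6)$. Along the path $1\to3\leftarrow2\to5\leftarrow4\to6$, the weights are $4,1,9,1,4$ and the values of $\bz$ are $0,4,-3,12,-11,15$. Hence
\[
(\sigma(p,q))=\begin{pmatrix}0&4&10\\0&0&4\\8&0&0\end{pmatrix}.
\]
The zeros form a staircase, and the entries grow as we move away from it.
\end{ex}

\begin{proof}[Proof of Lemma \ref{lem:monge}]
For $u<u'$ and $v<v'$, we have
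\[
(u-v')^2+(u'-v)^2-(u-v)^2-(u'-v')^2=2(u'-u)(v'-v)\ge2.
\]
Since $0<\eps_{uv}<1/4$, it follows that
\begin{equation}\label{eq:monge}
\sigma(p,q')+\sigma(p',q)\ge\sigma(p,q)+\sigma(p',q')\qquad\text{for }p<p'\text{ and }q<q'.
\end{equation}
If $p<q\le k$, then \eqref{eq:monge} for the rows $p,q$ and the columns $q,q+1$ gives $\sigma(p,q+1)\ge\sigma(p,q)$. If $1\le q<p$, then \eqref{eq:monge} for the rows $q,p$ and the columns $q,q+1$ gives $\sigma(p,q)\ge\sigma(p,q+1)$. So in each row, the entries weakly increase as we move away from the prescribed zeros.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zigzag}]
The trunk has fewer than $\nu$ arcs, each of weight between $0$ and $\nu^2$. Hence $|z_u|\le W$ on the trunk. Moreover, $z_j=c_{a_0j}$ and $z_i=c_{ib_{k+1}}-z_{b_{k+1}}$, where both weights lie in $(L,L+1/4)$. This proves the bounds in \ref{itm:theta}, and shows that $z_i,z_j\le L+W+1$.

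The number $\theta(S)$ is an integer plus a signed sum of the $\eps_{uv}$ over the arcs of $S$. By linear independence, it determines the underlying path from $i$ to $j$. The path determines the sources and sinks, and hence the patterns. This completes the proof of \ref{itm:theta}.

Next, let $v\ne b_{k+1}$ be a vertex of the trunk. Then $v$ either lies in a block other than $V_g$ or equals $t_{g'}$, where $g'\ne g$. So the pair formed by $i$ and $v$, in either order, is of kind \ref{itm:c} or \ref{itm:d}. Its weight exceeds $2L-2W$, while
\[
z_i+z_v\le L+2W+1\le2L-2W.
\]
The same argument applies to $j$ and any vertex $v\neq a_0$ of the trunk. On the arcs $(i,b_{k+1})$ and $(a_0,j)$, equality holds by definition. This proves \ref{itm:cross} and \ref{itm:same} for all pairs that involve $i$ or $j$.

Finally, let $u$ and $v$ lie on the trunk. Then $z_u+z_v\le2W\le L$, and $c_{uv}\ge L$ unless the pair is of kind \ref{itm:a}. It remains to consider a source $u$ and a sink $v$ with $c_{uv}=\mu_{uv}$, and this case is Lemma \ref{lem:monge}.
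\end{proof}

\subsection{Counting the types}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $n$ is large. Take $\nu=n$ and $K=\lfloor\sqrt{n/\log n}\rfloor$, and let the sizes of the blocks differ by at most one. A \emph{Motzkin word} is a word in the letters $1,0,-1$ with non-negative partial sums and total sum zero. In each block, consider all words of the form
\[
(1,\,-1,\,w,\,1,\,-1),\qquad w\text{ a Motzkin word of length }r=|V_g|-4.
\]
Let $A$ be the set of positions of the letter $1$, and $B$ the set of positions of $-1$. These pairs are our patterns. The port $\beta_g$ is the second vertex of the block, and $\alpha_g$ is the next to last. In every zigzag we have $a_l<b_l$, and so all its arcs belong to $\vec K_n$.

Zero is the most frequent of the $2r+1$ possible sums of a word of length $r$, and every word with sum zero has a cyclic shift that is a Motzkin word. Hence $|\cZ_g|\ge3^r/(r(2r+1))$. It follows that each free pair has at least $R$ zigzags, where
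\begin{equation}\label{eq:R}
\log R=n\log3-O(n/K+K\log n)=n\log3-O\bigl(\sqrt{n\log n}\bigr).
\end{equation}

Use the symmetric version of the weights in cases (i) and (ii), and the other version in case (iii). Let $M=10L$ and $h_{uv}=M+c_{uv}$, so that $M<h_{uv}<2M$. Let $D$ be the set of coordinates that correspond to free pairs; in cases (i) and (ii), we write such a pair as $(i,j)$ with $i<j$. Then
\begin{equation}\label{eq:D}
|D|=N-O(n^2/K+nK)=N-O\bigl(n^{3/2}\sqrt{\log n}\bigr).
\end{equation}

We claim that for every $(i,j)\in D$ and every zigzag $S$ for $(i,j)$,
\begin{equation}\label{eq:claim}
S\in\cT_G(\bh)\quad\Longleftrightarrow\quad h_{ij}\ge M+\theta(S),
\end{equation}
where $G$ is the graph under consideration. Define
\[
x_u=\begin{cases}
M+z_u,&\text{if $u$ is a source of $S$},\\
-z_u,&\text{if $u$ is a sink of $S$},\\
M/2,&\text{otherwise}.
\end{cases}
\]
Then $x_u-x_v=h_{uv}$ on $S$, and $x_i-x_j=M+\theta(S)$. Since $S$ is connected, any other point that attains equality on $S$ has the same value of $x_i-x_j$. This proves the forward implication.

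Conversely, suppose $h_{ij}\ge M+\theta(S)$. By Proposition \ref{prop:zigzag}\ref{itm:cross}, the point $\bx$ satisfies the inequality of every arc from a source to a sink. For every other arc $(u,v)$, Proposition \ref{prop:zigzag}\ref{itm:theta} gives
\[
x_u-x_v\le M/2+4L<M<h_{uv}.
\]
Thus $\bx\in\Pot_G(\bh)$, and \eqref{eq:claim} is proved.

By Proposition \ref{prop:zigzag}\ref{itm:theta}, the numbers $M+\theta(S)$ for a given pair are distinct and lie in the range of $h_{ij}$. So Lemma \ref{lem:threshold} gives at least $R^{|D|}$ types, and the theorem follows from \eqref{eq:R} and \eqref{eq:D}.
\end{proof}

We can now prove the first two main results.

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The labeled type determines the normal fan, which determines the combinatorial type. Hence Corollary \ref{cor:upper} gives all the upper bounds, and it suffices to bound from below the number of combinatorial types that come from generic weights.

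Let $\bh$ be one of the weights in case (ii) or (iii) of Theorem \ref{thm:lower}. Its coordinates lie in $(M,2M)$, so it satisfies the triangle inequalities. In case (ii), it is therefore a metric. For an arc $(u,v)$, consider the point with $x_u=h_{uv}$, $x_v=0$ and all other coordinates equal to $h_{uv}/2$. It attains equality for $(u,v)$ and satisfies all other inequalities strictly. Thus the arcs are in bijection with the facets of $\Pot_{\Kd}(\bh)$, and the labeled type consists of the sets of facets that have a common point.

It follows that the labeled type is determined by the combinatorial type together with a labeling of the facets by arcs. So each combinatorial type accounts for at most $(n^2)!=\exp(O(n^2\log n))$ of the labeled types in Theorem \ref{thm:lower}. This loss is absorbed by the error term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Let $G=\vec K_n$. By Theorem \ref{thm:universal} and Lemma \ref{lem:count}, we have $N_{\rm flow}(n)\le(3^n+1)^{\binom n2}$.

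Conversely, suppose every non-empty flow polytope on $G$ is a deformation of $P$. Every set of arcs is the support of a flow, so by Lemma \ref{lem:support} the face $P^{\bh}$ determines $\cT_G(\bh)$. By Corollary \ref{cor:upper}, the type of a generic weight is attained on an open set. Hence it is attained by some $\bh$ for which $P^{\bh}$ is a vertex. Therefore $P$ has at least as many vertices as there are types of generic weights, and case (i) of Theorem \ref{thm:lower} completes the proof.
\end{proof}

\section{Regular triangulations that are distinguished by zigzags}\label{sec:regular}

The goal of this section is to prove Theorems \ref{thm:prod} and \ref{thm:hyp}. We use the symmetric version of the weights throughout, and regard zigzags as undirected paths. The next lemma is the counterpart of \eqref{eq:claim}.

\begin{lem}\label{lem:odd}
Let $ij$ be an edge of a graph $H$ with weights $\bc$, and let $S$ be a path in $H$ from $i$ to $j$ with an odd number of edges. Suppose $\bz$ is a function on the vertices of $S$ such that $z_u+z_v=c_{uv}$ for all $uv\in S$, and $z_u+z_v\le c_{uv}$ for all edges $uv\neq ij$ of $H$ between vertices of $S$. Then $S\in\cS_H(\bc)$ if and only if $c_{ij}\ge z_i+z_j$.
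\end{lem}

\begin{proof}
Since $S$ has an odd number of edges, the equalities on $S$ force $z_i+z_j$ to be the alternating sum of the weights along $S$. This proves necessity. For sufficiency, extend $\bz$ by a sufficiently negative constant on the vertices outside $S$.
\end{proof}

We call the vertices on the two sides of $K_{m,n}$ \emph{rows} and \emph{columns}. The lower bound in Theorem \ref{thm:prod} is split into two propositions, according to whether $m$ grows.

\begin{prop}\label{prop:growing}
If $m\le n$ and $m\to\infty$, then $\log N_{\rm prod}(m,n)\ge(1-o(1))\,mn\log\binom{m+n-2}{m-1}$.
\end{prop}

\begin{prop}\label{prop:fixed}
If $m\ge2$ is fixed and $n\to\infty$, then $\log N_{\rm prod}(m,n)\ge(1-o(1))(m-1)^2\,n\log n$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:growing}]
We build a scheme on the $\nu=m+n$ vertices of $H=K_{m,n}$, with $K=\lfloor\sqrt m\rfloor$. The terminals $t_g$ are rows and the terminals $s_g$ are columns. Distribute the other rows, and the other columns, among the blocks as evenly as possible. Say that $V_g$ receives $m_g$ rows and $n_g$ columns. Let $\alpha_g$ be its last row and $\beta_g$ its first column. The patterns are all pairs $(A,B)$ such that $A$ is a set of rows of $V_g$ containing $\alpha_g$, $B$ is a set of columns of $V_g$ containing $\beta_g$, and $|A|=|B|$. By Vandermonde's identity,
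\[
|\cZ_g|=\binom{m_g+n_g-2}{m_g-1}.
\]

Let $\phi(p,q)=(p+q)\log(p+q)-p\log p-q\log q$. This function is increasing in each variable and homogeneous of degree one. By Stirling's formula, $\log\binom{p+q}{p}=(1+o(1))\phi(p,q)$ as $\min(p,q)\to\infty$. Since $m_g=(1+o(1))m/K$ and $n_g=(1+o(1))n/K$, we get $\log|\cZ_g|=(1+o(1))\phi(m,n)/K$, uniformly in $g$. So every free pair has at least $R$ zigzags, where
\[
\log R=(1-o(1))\,\phi(m,n)=(1-o(1))\log\binom{m+n-2}{m-1}.
\]

Let $D$ be the set of free pairs $(i,j)$ in which $i$ is a row and $j$ is a column. Then $|D|=(1-o(1))mn$. In a zigzag $S$ for such a pair, the sources are rows and the sinks are columns. By Proposition \ref{prop:zigzag}\ref{itm:cross} and Lemma \ref{lem:odd}, we have $S\in\cS_H(\bc)$ if and only if $c_{ij}\ge\theta(S)$. Proposition \ref{prop:zigzag}\ref{itm:theta} and Lemma \ref{lem:threshold} now give at least $R^{|D|}$ regular triangulations.
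\end{proof}

When $m$ is fixed, we cannot afford to leave out any rows, and we use paths that visit all of them.

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Number the rows $1,\dots,m$, and let $p=\lfloor n/\log n\rfloor$. Choose numbers $\eps_{rv}\in(0,1/(2m))$ which, together with $1$, are linearly independent over $\Q$. For each $i\in\{2,\dots,m\}$, do the following. Fix an ordering $r_1,\dots,r_m$ of the rows with $r_1=1$ and $r_m=i$. Put $\zeta_r=0$ for $r\in\{1,i\}$ and $\zeta_r=-10$ for the other rows. For each $l\in[m-1]$, reserve a new set $C_{i,l}$ of $p$ columns, and for $v\in C_{i,l}$ define
\[
c_{rv}=\begin{cases}\zeta_r+\eps_{rv},&\text{if }r\in\{r_l,r_{l+1}\},\\ 10+\eps_{rv},&\text{otherwise}.\end{cases}
\]
For each of the remaining $n-(m-1)^2p$ columns $j$, let $c_{1j}=\eps_{1j}$, and let $c_{2j},\dots,c_{mj}$ be variables in $(-1,1)$.

Fix a variable $c_{ij}$, and use the ordering and the numbers $\zeta_r$ that belong to $i$. Choose $v_l\in C_{i,l}$ for each $l$, and let $S$ be the path
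\[
j,\ r_1,\ v_1,\ r_2,\ \dots,\ v_{m-1},\ r_m.
\]
Solve the equations $z_r+z_v=c_{rv}$ along $S$, starting from the value $0$ at the row $r_1$. Then $|z_r-\zeta_r|<1/2$ for all rows $r$, and $|z_v|<1/2$ for all columns $v$ of $S$. If the edge $rv_l$ is not in $S$, then $z_r+z_{v_l}<1<c_{rv_l}$. If $r\notin\{1,i\}$, then $z_r+z_j<-9<c_{rj}$. By Lemma \ref{lem:odd}, the path $S$ belongs to the type if and only if $c_{ij}\ge\theta$, where $\theta=z_i+z_j\in(-1,1)$.

The number $\theta$ does not depend on the variables. By linear independence, the $p^{m-1}$ choices of $S$ give distinct values of $\theta$. Lemma \ref{lem:threshold} therefore yields
\[
\log N_{\rm prod}(m,n)\ge(m-1)\bigl(n-(m-1)^2p\bigr)\cdot(m-1)\log p=(1-o(1))(m-1)^2\,n\log n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
Let $d=(m-1)(n-1)$ and $V=\binom{m+n-2}{m-1}$. By Theorem \ref{thm:gkz} and Lemma \ref{lem:count}, there are at most $(V+1)^d$ regular triangulations and at most $((d+1)V+1)^d$ regular subdivisions. If $m\to\infty$, then $\log V/\log n\to\infty$, so the second bound also has logarithm $(1+o(1))\,d\log V$.

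For the lower bound, note that every sequence of pairs $(m,n)$ has a subsequence along which $m$ is constant or tends to infinity. It is therefore enough to treat these two cases. The second is Proposition \ref{prop:growing}. In the first, $\log V=(1+o(1))(m-1)\log n$, and Proposition \ref{prop:fixed} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By Theorem \ref{thm:gkz} and Lemma \ref{lem:count}, the logarithm of the number of regular subdivisions is at most $\binom n2n\log2+O(n^2\log n)$.

For the lower bound, let $H=K_n$. Take a scheme on $[n]$ with $K=\lfloor\sqrt{n/\log n}\rfloor$ blocks whose sizes differ by at most one. Call the terminals $t_g$ and the first $\lfloor|V_g|/2\rfloor$ vertices of each block rows, and call all other vertices columns. Choose the ports and patterns as in the proof of Proposition \ref{prop:growing}. Then $|\cZ_g|\ge2^{|V_g|-2}/|V_g|$, so every free pair has at least $R$ zigzags, where
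\[
\log R=n\log2-O\bigl(\sqrt{n\log n}\bigr).
\]

We make one change to the weights. If a pair of kind \ref{itm:a} consists of two rows or of two columns, we raise its weight to $L+\eps_{uv}$. On every trunk, the sources are rows and the sinks are columns. So this change affects no edge of a zigzag, and it applies to every pair of kind \ref{itm:a} that consists of two sources or two sinks of a trunk.

Now let $i<j$ be any free pair, and let $S$ be a zigzag for $(i,j)$. By parts \ref{itm:cross} and \ref{itm:same} of Proposition \ref{prop:zigzag}, the hypotheses of Lemma \ref{lem:odd} hold for the new weights. Hence $S\in\cS_H(\bc)$ if and only if $c_{ij}\ge\theta(S)$. As in \eqref{eq:D}, there are $\binom n2-O(n^{3/2}\sqrt{\log n})$ free pairs. Proposition \ref{prop:zigzag}\ref{itm:theta} and Lemma \ref{lem:threshold} give the required number of regular triangulations.
\end{proof}

\begin{rmk}
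Our results determine only the leading term of each logarithm. In Theorems \ref{thm:lip}, \ref{thm:flow} and \ref{thm:hyp}, the upper bounds hold with the smaller error $O(n^2\log n)$. We do not know whether the lower bounds do.
\end{rmk}

\end{document}
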